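\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Comp}{\operatorname{Comp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sliced Hiding: A Short Proof of the Optimal Lower Bounds\\
for Nonconvex and PL Finite Sums under Individual Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under individual smoothness, a randomized algorithm needs
$\Omega(n+\sqrt n\,\Delta L/\varepsilon^2)$ incremental first-order oracle
(IFO) calls to find an $\varepsilon$-stationary point of a nonconvex sum of $n$
functions. Peng, Tang, and Jia recently proved this with biased sign tables, a
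mutual information bound, a stopping-time analysis, and a second hard instance
for the additive term. We give a short proof that uses none of these. It
applies to unrestricted queries, to every $n\ge1$, and to every failure
probability below one.

Under the global Polyak--\L{}ojasiewicz (PL) condition, the same instance with
geometric weights gives both regimes of their PL bound. It also settles the
range of condition numbers $1<\kappa<3$, which they left open.

We call the construction \emph{sliced hiding}. A random sign vector is cut into
$n$ slices, one per component, and the next stage is visible only near that
vector. After $n/4$ calls, most of its signs are still independent coin flips.
Hoeffding's inequality and one union bound complete the argument.
\end{abstract}

\section{Introduction}

A finite-sum method minimizes $F=n^{-1}\sum_{i=1}^nf_i$ and pays one call for
each evaluation of a component and its gradient. If every component is
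$L$-smooth and the initial gap is at most $\Delta$, then SPIDER and PAGE find an
$\varepsilon$-stationary point in $O(n+\sqrt n\,\Delta L/\varepsilon^2)$ calls
\citep{fang2018,li2021}. \citet[Theorem~3.1]{peng2026} showed that no
randomized algorithm does better.

Their hard instance is a chain of stages, each costing $\Omega(n)$ calls. The
direction of a stage is spread over a table of weakly biased signs with
prescribed column sums. Every row then carries a little information about every
coordinate, and this information must be tracked under adaptive sampling
without replacement. Stages last for random times, so a second argument is
needed to add their costs. This raises a natural question.
\emph{Can the factor $\sqrt n$ be obtained without measuring information at
all?}

We show that it can. We keep the shape of their chain and change three things.
First, component $i$ holds only the $i$th slice of each hidden vector, so a call
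reveals some coordinates exactly and says nothing about the rest. Second, the
gate to the next stage is a bump centered at the hidden vector. Its gradient
points toward that vector, and the absence of spurious stationary points follows
from the sign of one inner product. Third, we release the stages on a fixed
schedule, one every $\lceil n/4\rceil$ calls. With high probability the
algorithm cannot notice this.

\paragraph{Contributions.}
Table~\ref{tab:compare} compares the two proofs.
\begin{enumerate}[leftmargin=*,label=\textbf{\arabic*.},itemsep=2pt]
\item \textbf{A short proof of the nonconvex lower bound.}
The whole proof is Sections~\ref{sec:construction}, \ref{sec:cost},
and~\ref{sec:nc} with Appendices~\ref{app:chain} and~\ref{app:hiding}. Its only
outside ingredient is Hoeffding's inequality.
\item \textbf{One PL instance for all condition numbers.}
A weighted form of the same chain gives the tight PL rate for every $\kappa>1$.
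The nonconvex proof does not depend on this part.
\end{enumerate}

\begin{table}[t]
\caption{Ingredients and ranges of the two proofs.}
\label{tab:compare}
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Step} & \textbf{\citet{peng2026}} & \textbf{This paper}\\
\midrule
Sharing a hidden vector & biased table with fixed column sums & one slice per component\\
Gradient lower bound & case analysis for a radial map & one inner product\\
Cost of one stage & mutual information, data processing & Hoeffding's inequality\\
Adding the stages & stopping times, couplings, Markov & fixed rounds, union bound\\
Additive term $n$ & separate quadratic, Fano & the chain with one stage\\
PL instances & two more chains and the quadratic & one weighted chain\\
Range & $n\ge1024$, $\delta<11/16$, $\kappa\ge3$ & $n\ge1$, $\delta<1$, $\kappa>1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}

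\paragraph{Nonconvex stationarity.}
\citet{carmon2020} proved the lower bound for a single smooth function, and
\citet{arjevani2023} treated stochastic oracles. For individually smooth finite
sums, the bounds of \citet{zhou2019}, \citet{emmenegger2022}, and
\citet{han2024} lack the factor $\sqrt n$. The closest work is
\citet{peng2026}, and we know of no other proof of their theorem.
\citet{wu2026higher} extend it to higher-order oracles and keep the tables, the
entropy argument, and a separate instance for the term $n$.
\citet{zhouniu2026} reuse the tables for bilevel problems.
\citet{wu2026concave} and \citet{zhou2026local} use the theorem as a black box.

\paragraph{PL lower bounds.}
\citet{yue2023} treat deterministic full-gradient methods, and \citet{bai2024}
treat linear-span IFO methods. \citet{peng2026} determine the randomized IFO
complexity for $\kappa\ge3$. We borrow from them the geometric weights, the use
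of different scales for gates and linear terms, the hidden suffix of the chain,
and the restarted PAGE upper bound. Deducing the PL inequality from an error
bound is standard \citep{karimi2016}.

\paragraph{Proof techniques.}
The outline of our chain is due to \citet{peng2026}. They introduced links of
the form ``gate times bounded term plus offset'' with exact averaging, the
calibration by $\sqrt n$, and the inspection of the first gate that is not fully
open. Giving each component its own coordinates is classical
\citep{agarwal2015,fang2018,zhou2019,emmenegger2022}. In those constructions the
components pose separate problems, whereas each of our gates couples all $n$
slices. Revealing one stage per round to a truncated oracle is the standard
argument for parallel lower bounds
\citep{nemirovski1994,bubeck2019,diakonikolas2020}, and \citet{dogariu2026}
uses smooth gates in parallel sampling. Flat regions that hide random directions
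appear in \citet{woodworth2016} and \citet{carmon2020}. The latter also hide a
minimizer with a bump function.

\section{Setting and Main Results}

Let $\mathcal F_{\rm ind}^n(\Delta,L)$ consist of the sums
$F=n^{-1}\sum_if_i$ on $\R^d$, for any finite $d$, such that
$F(0)-F^*\le\Delta$ and every $\nabla f_i$ is $L$-Lipschitz. Here $F^*=\inf F$.
The larger class $\mathcal F_{\rm ms}^n(\Delta,L)$ replaces the Lipschitz
condition by $n^{-1}\sum_i\|\nabla f_i(x)-\nabla f_i(y)\|^2\le L^2\|x-y\|^2$.
For $\mathsf s\in\{\mathrm{ind},\mathrm{ms}\}$, the subclass
$\mathcal F_{\mathsf s,\rm PL}^n(\Delta,L,\mu)$ also requires
$\|\nabla F(x)\|^2\ge2\mu(F(x)-F^*)$ for all $x$. We write $\kappa=L/\mu$.

\paragraph{Oracle and algorithms.}
A call at $(i,x)$ returns $(f_i(x),\nabla f_i(x))$. Indices, query points, the
decision to stop, and the output $\widehat X$ are arbitrary measurable functions
of a private seed $\xi$ and the earlier replies. Let
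$\Comp_{\varepsilon,\delta}(\mathcal F;\mathcal E)$ be the least call budget with
which some algorithm has error above $\varepsilon$ with probability at most
$\delta$ on every instance of $\mathcal F$. The errors are
$\mathcal E^{\rm nc}=\|\nabla F(\widehat X)\|$ and
$\mathcal E^{\rm PL}=F(\widehat X)-F^*$. This is the model of \citet{peng2026}.

\begin{theorem}[Nonconvex lower bound]
\label{thm:nc}
There are universal constants $c_0,c_1>0$ such that, for all $n\ge1$,
$L,\Delta>0$, $0<\varepsilon^2\le c_0\Delta L$, and $\delta\in(0,1)$,
\[
 \Comp_{\varepsilon,\delta}\bigl(\mathcal F_{\rm ind}^n(\Delta,L);\mathcal E^{\rm nc}\bigr)
 \ge c_1\Bigl(n+\sqrt n\,\frac{\Delta L}{\varepsilon^2}\Bigr).
\]
\end{theorem}

The bound passes to $\mathcal F_{\rm ms}^n$ by inclusion, so SPIDER and PAGE are
optimal on both classes.

\begin{theorem}[PL complexity for all condition numbers]
\label{thm:pl}
There is a universal $c_\varepsilon>0$ such that, for all $n\ge1$,
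$\mathsf s\in\{\mathrm{ind},\mathrm{ms}\}$, $L>\mu>0$,
$0<\varepsilon\le c_\varepsilon\Delta$, and $\delta\in(0,1)$,
\[
 \Comp_{\varepsilon,\delta}\bigl(\mathcal F_{\mathsf s,\rm PL}^n(\Delta,L,\mu);\mathcal E^{\rm PL}\bigr)
 =\Theta\biggl(n+\frac{n\log(\Delta/\varepsilon)}{\log\bigl(1+\sqrt n/(\kappa-1)\bigr)}\biggr).
\]
The lower constant is universal, and the upper constant depends only on $\delta$.
\end{theorem}

For $\kappa\ge3$, the denominator has order $1+\log(\sqrt n/\kappa)$ if
$\kappa\le\sqrt n$ and order $\sqrt n/\kappa$ otherwise. These are the two
regimes of \citet[Theorem~3.3]{peng2026}.

All our hard components are $C^\infty$. Both lower bounds extend to expected
cost. Indeed, if an algorithm has expected cost at most $Q$ and expected error
at most $\varepsilon$, then stopping it after $4Q$ calls and applying Markov's
inequality twice gives $\Comp_{4\varepsilon,1/2}\le4Q$.

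\section{Sliced Hiding}
\label{sec:construction}

The variable is $x=(x_1,\ldots,x_T)$, with one block $x_j\in\R^D$ per stage.

\paragraph{Slices.}
Let $D$ be a multiple of $n$. Split the $D$ coordinates into $n$ slices of equal
size, and let $\Pi_i$ be the orthogonal projection onto slice $i$. Draw
$u_1,\ldots,u_T$ independently and uniformly from $\{\pm D^{-1/2}\}^D$, and put
$a_{ij}=n\Pi_iu_j$. Then
\begin{equation}
 \frac1n\sum_{i=1}^na_{ij}=u_j,\qquad \|u_j\|\le1,\qquad \|a_{ij}\|\le\sqrt n.
 \label{eq:slices}
\end{equation}

\paragraph{Bump gate.}
Fix a nonincreasing $G\in C^\infty(\R)$ with $G=1$ on $(-\infty,1/16]$ and $G=0$
on $[1/4,\infty)$, and let $\chi(z)=G(\|z\|^2)$. Thus $\chi(z)=1$ for
$\|z\|\le1/4$, while $\chi$ and its derivatives vanish for $\|z\|\ge1/2$. Since
$\nabla\chi=2G'z$ and $\nabla^2\chi=2G'I+4G''zz^\top$, we have in every dimension
\begin{equation}
 \langle\nabla\chi(z),z\rangle\le0,\qquad
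 \|\nabla\chi\|,\ \|\nabla^2\chi\|\le K:=1+2\|G'\|_\infty+\|G''\|_\infty.
 \label{eq:bump}
\end{equation}
We use the universal constants $R=5K$ and $H=22K^2$.

\paragraph{The chain.}
The same bump cuts off a linear function. Define
\begin{align}
 p_a(z)&=R+\chi(z/R)\,\langle a,z\rangle,\notag\\
 f_i(x)&=\frac12\|x\|^2-\langle a_{i1},x_1\rangle
 -\sum_{j=2}^T\chi(x_{j-1}-u_{j-1})\,p_{a_{ij}}(x_j).
 \label{eq:chain}
\end{align}
We call the $j$th summand \emph{link $j$}. As $p_a$ is affine in $a$, the
average $F$ is given by~\eqref{eq:chain} with $u_j$ in place of $a_{ij}$. When
$x_{j-1}$ is near $u_{j-1}$, block $j$ is therefore pulled toward $u_j$.

\begin{proposition}[Properties of the chain]
\label{prop:chain}
For any vectors satisfying~\eqref{eq:slices}:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1pt]
\item every $f_i$ is $\ell$-smooth, where $\ell=1$ if $T=1$ and $\ell=2H\sqrt n$ if $T\ge2$;
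\item $F(0)-F^*\le2RT$;
\item if $\|x_T-u_T\|>1/4$, then $\|\nabla F(x)\|>1/8$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:chain} gives the proof.

\paragraph{Where the factor $\sqrt n$ comes from.}
The bumps act on whole blocks at unit scale, so the curvature of a component is
only of order $\|a_{ij}\|=\sqrt n$. After rescaling, there is room for about
$\Delta L/(\sqrt n\,\varepsilon^2)$ stages. Each will cost $n/4$ calls.

\section{Query Cost of Locating the Hidden Vectors}
\label{sec:cost}

\subsection{One stage}

Slices that have not been read remain uniformly random, so their signs cannot be
guessed.

\begin{lemma}[A quarter of the slices is not enough]
\label{lem:one}
Let $u$ be uniform on $\{\pm D^{-1/2}\}^D$. Suppose a deterministic procedure
adaptively reads at most $n/4$ slices of $u$ and returns $z\in\R^D$. Then
$\Prob(\|z-u\|<1/2)\le e^{-D/24}$.
\end{lemma}

\subsection{A fixed schedule across stages}

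The failure probability in Lemma~\ref{lem:one} is small enough for a union bound
over all queries and stages. The argument uses only that the components have the
form
\begin{equation}
 f_i(x)=h_1(a_{i1},x)+\sum_{j=2}^T\chi(x_{j-1}-u_{j-1})\,h_j(a_{ij},x),
 \label{eq:gated}
\end{equation}
where $h_1,\ldots,h_T$ are fixed smooth functions.

\begin{theorem}[One stage per round]
\label{thm:rounds}
Let $r=\lceil n/4\rceil$, $1\le J\le T$, $\eta\in(0,1)$, and
$D\ge24\log(nT^2/\eta)$. For every randomized algorithm that makes fewer than
$rJ$ calls to~\eqref{eq:gated}, there is a choice of $u_1,\ldots,u_T$ such that
\[
 \Prob_\xi\bigl(\|\widehat X_k-u_k\|\ge1/2\ \text{ for all }J\le k\le T\bigr)\ge1-\eta.
\]
\end{theorem}

Both statements are proved in Appendix~\ref{app:hiding}. A fixed rescaling of
the values or of the blocks can be simulated call by call, so
Theorem~\ref{thm:rounds} also applies to rescaled instances. We always take
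$\eta=(1-\delta)/2$, so that $1-\eta>\delta$.

\section{Derivation of the Main Rates}

\subsection{Nonconvex stationarity}
\label{sec:nc}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Put
\[
 c_0=\frac1{512R},\qquad B=\frac{c_0\Delta L}{\varepsilon^2}\ge1,\qquad
 T=\Bigl\lceil\frac B{4H\sqrt n}\Bigr\rceil,
\]
and take $\ell$ from Proposition~\ref{prop:chain}. Then $T\ell\le B$. For $T=1$
this is $1\le B$, and for $T\ge2$ the ceiling at most doubles its argument.

Use the components $\alpha f_i(\beta y)$ with $\alpha=256\varepsilon^2\ell/L$ and
$\beta=L/(16\varepsilon\ell)$. By Proposition~\ref{prop:chain}, they are smooth
with constant $\alpha\beta^2\ell=L$, and the initial gap is at most
$2RT\alpha\le\Delta$. Moreover, the gradient of their average has norm above
$\alpha\beta/8=2\varepsilon$ whenever $\|\beta y_T-u_T\|>1/4$. By
Theorem~\ref{thm:rounds} with $J=T$, an algorithm making fewer than $rT$ calls
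returns such a point with probability above $\delta$ on some instance. Hence
\[
 \Comp_{\varepsilon,\delta}\ge rT
 \ge\frac n4\max\Bigl\{1,\frac B{4H\sqrt n}\Bigr\}
 \ge\frac n8+\frac{c_0}{32H}\sqrt n\,\frac{\Delta L}{\varepsilon^2}.\qedhere
\]
\end{proof}

\subsection{Global PL: one weighted chain}

For $\omega\in(0,1)$, let $w_j=\omega^{j-1}$ and
\begin{equation}
 f_i^\omega(x)=\frac12\|x\|^2-\langle a_{i1},x_1\rangle
 -\sum_{j=2}^Tw_{j-1}w_j\,
 \chi\Bigl(\frac{x_{j-1}}{w_{j-1}}-u_{j-1}\Bigr)\,
 p_{a_{ij}}\Bigl(\frac{x_j}{w_{j-1}}\Bigr).
 \label{eq:weighted}
\end{equation}
In the variables $x_j/w_j$ this has the form~\eqref{eq:gated}. Write $F^\omega$
for the average and $x^*=(w_1u_1,\ldots,w_Tu_T)$.

\begin{proposition}[Properties of the weighted chain]
\label{prop:weighted}
For any vectors satisfying~\eqref{eq:slices} and all $x$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=1pt]
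\item $\|\nabla^2f_i^\omega(x)-I\|\le H\omega\sqrt n$ and $\|\nabla^2F^\omega(x)-I\|\le H\omega$;
\item $\frac14\|x-x^*\|^2\le F^\omega(x)-\inf F^\omega\le H\|x-x^*\|^2$;
\item $F^\omega$ is PL with constant $(1-\omega)/(258H^3)$.
\end{enumerate}
\end{proposition}

A round of $r$ calls shrinks the gap by a factor of about $\omega^2$. For large
$\kappa$, item~(iii) allows $1-\omega\asymp\sqrt n/\kappa$. For small $\kappa$,
item~(i) allows $\omega\asymp(\kappa-1)/\sqrt n$ and makes the average strongly
convex. Appendix~\ref{app:pl} proves the proposition and Theorem~\ref{thm:pl}.

\section{Conclusion and Limitations}

The optimal lower bound under individual smoothness does not require weakly
biased components. Disjoint slices suffice once a common gate ties them
together. Slicing needs $D\ge n$, which the theorems permit.
Appendix~\ref{app:dimension} shows that Gaussian vectors recover the logarithmic
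block dimension of \citet{peng2026}. We have not optimized constants, and we do
not address a fixed ambient dimension or the dependence on $\delta$ as
$\delta\to0$.

\appendix

\section{Calculus for the Chain}
\label{app:chain}

The cutoff in $p_a$ vanishes unless $\|z\|\le R/2$, and there
$|\langle a,z\rangle|\le R\|a\|/2$. The product rule and~\eqref{eq:bump} give
\begin{equation}
 |p_a-R|\le\tfrac12R\|a\|,\qquad
 \|\nabla p_a\|\le\tfrac32K\|a\|,\qquad
 \|\nabla^2p_a\|\le\frac{2K+K/2}{R}\|a\|=\tfrac12\|a\|.
 \label{eq:p}
\end{equation}
In particular, $0\le p_{u_j}\le\frac32R$. Since $R/4>1$, we also have
$\nabla p_a(z)=a$ for $\|z\|\le1$.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
\emph{Smoothness.}
Let $A\ge\max\{1,\|a\|\}$. The Hessian of $(y,z)\mapsto\chi(y-u)p_a(z)$ has
diagonal blocks $p_a\nabla^2\chi$ and $\chi\nabla^2p_a$, and off-diagonal blocks
$\nabla\chi\,\nabla p_a^\top$ and its transpose. By~\eqref{eq:bump}
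and~\eqref{eq:p}, its norm is at most
\begin{equation}
 \tfrac32RKA+\tfrac12A+3K^2A\le11K^2A=\tfrac12HA.
 \label{eq:link}
\end{equation}
Take $A=\sqrt n$. Each block occurs in at most two links, so
\[
 |v^\top(\nabla^2f_i-I)v|\le\tfrac12H\sqrt n\sum_{j=2}^T
 \bigl(\|v_{j-1}\|^2+\|v_j\|^2\bigr)\le H\sqrt n\,\|v\|^2.
\]
If $T=1$, there are no links and $\nabla^2f_i=I$.

\emph{Initial gap.}
Each link of $F$ lies in $[0,\frac32R]$. Hence $F(0)\le0$ and
$F\ge-\frac12-\frac32R(T-1)\ge-2RT$.

\emph{Gradient lower bound.}
Let $\phi_1(z)=\frac12\|z\|^2-\langle u_1,z\rangle$, and let
$\phi_j(z)=\frac12\|z\|^2-p_{u_j}(z)$ for $j\ge2$. Each $\phi_j$ is
$\frac12$-strongly convex by~\eqref{eq:p}, and $\nabla\phi_j(u_j)=0$. Let $j$ be
the first index with $\|x_j-u_j\|>1/4$. Either $j=1$ or
$\chi(x_{j-1}-u_{j-1})=1$, so
\[
 \nabla_{x_j}F(x)=\nabla\phi_j(x_j)-c\,\nabla\chi(x_j-u_j),
\]
where $c=p_{u_{j+1}}(x_{j+1})\ge0$ if $j<T$ and $c=0$ if $j=T$.
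By~\eqref{eq:bump} and strong convexity,
\begin{equation}
 \langle\nabla_{x_j}F(x),x_j-u_j\rangle
 \ge\langle\nabla\phi_j(x_j),x_j-u_j\rangle\ge\tfrac12\|x_j-u_j\|^2.
 \label{eq:pull}
\end{equation}
Therefore $\|\nabla F(x)\|\ge\frac12\|x_j-u_j\|>1/8$.
\end{proof}

\section{Sliced Hiding: One Stage and the Fixed Schedule}
\label{app:hiding}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Condition on the indices and contents of the slices that were read. This event
constrains only those slices. So $z$ is fixed, and the $m\ge3D/4$ unread
coordinates of $u$ have independent uniform signs. Each of them, independently
and with probability at least $1/2$, has a sign opposite to that of the
corresponding coordinate of $z$, where zero counts as opposite to both signs.
Every such coordinate contributes at least $1/D$ to $\|z-u\|^2$. Thus
$\|z-u\|<1/2$ requires fewer than $D/4\le m/3$ of them. The inequality
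$\Prob(\operatorname{Bin}(m,\frac12)\le\frac m2-t)\le e^{-2t^2/m}$ of
\citet{hoeffding1963}, with $t=m/6$, bounds the probability by
$e^{-m/18}\le e^{-D/24}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
Fix the seed. Add dummy calls so that there are exactly $rJ-1$, and regard the
output as query number $rJ$. Extend the algorithm's rules arbitrarily to reply
sequences on which they are undefined.

\emph{The scheduled run.}
Divide the queries into $J$ consecutive rounds of length $r$. Answer a query in
round $j$ using only the terms $h_1,\ldots,h_j$ of~\eqref{eq:gated}, with their
gates. Let $X_1,\ldots,X_{rJ}$ be the resulting query points, and write
$X_{t,k}$ for block $k$ of $X_t$.

\emph{No query is ahead of schedule.}
Let query $t$ lie in round $j$, let $k\ge j$, and condition on the data of all
stages other than $k$. Replies in rounds before $k$ do not involve $u_k$. A reply
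from component $i$ in round $k$ involves it only through $a_{ik}$. At most
$r-1<n/4$ replies of round $k$ precede query $t$. Lemma~\ref{lem:one} therefore
gives $\Prob(\|X_{t,k}-u_k\|<1/2)\le e^{-D/24}$. There are at most $nT^2$ pairs
$(t,k)$. With probability at least $1-\eta$, we thus have
\begin{equation}
 \|X_{t,k}-u_k\|\ge1/2\qquad\text{for all }t\text{ and all }k\ge\lceil t/r\rceil.
 \label{eq:good}
\end{equation}

\emph{The scheduled run is the true run.}
Every term omitted in round $j$ has a factor $\chi(x_k-u_k)$ with $k\ge j$.
Under~\eqref{eq:good}, this factor and its gradient vanish at the query point.
Each scheduled reply is then the true reply, and by induction on $t$ the two runs
coincide. In particular $\widehat X=X_{rJ}$, and~\eqref{eq:good} gives the
required distances for $k\ge J$. This holds with probability at least $1-\eta$
for every seed. Averaging over the seed and then fixing $u_1,\ldots,u_T$ proves
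the theorem.
\end{proof}

\section{Proofs for the PL Bounds}
\label{app:pl}

\subsection{Properties of the weighted chain}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Write $F=F^\omega$ and $\nabla_j=\nabla_{x_j}$.

\emph{Hessians.}
Link $j$ of~\eqref{eq:weighted} is $w_{j-1}w_j$ times an unweighted link
evaluated at $x/w_{j-1}$. Its Hessian is multiplied by $w_j/w_{j-1}=\omega$.
Summing~\eqref{eq:link} as before, with $A=\sqrt n$ or $A=1$, proves~(i).

\emph{Growth.}
Let $P_1(z)=\langle u_1,z\rangle$, and let
$P_j(z)=w_{j-1}w_j\,p_{u_j}(z/w_{j-1})\ge0$ for $j\ge2$. Put
$g_j=\chi(x_j/w_j-u_j)$ and $\phi_j=\frac12\|\cdot\|^2-P_j$. By~\eqref{eq:p},
$\phi_j$ is $\frac12$-strongly convex, and
$\nabla P_j(x_j^*)=w_ju_j$ shows that $x_j^*$ minimizes it. We have
\[
 F(x)=\sum_{j=1}^T\phi_j(x_j)+\sum_{j=2}^T(1-g_{j-1})P_j(x_j).
\]
The second sum is nonnegative and vanishes at $x^*$. Hence $x^*$ minimizes $F$
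and the lower bound in~(ii) holds. The upper bound follows because $F$ is
$2H$-smooth.

\emph{PL inequality.}
Let $k$ be the first index with $\|x_k-x_k^*\|>w_k/4$, or $k=T$ if there is none.
Set $g_0=1$ and $P_{T+1}=0$. Then
\[
 \nabla_jF=x_j-g_{j-1}\nabla P_j(x_j)
 -w_j^{-1}P_{j+1}(x_{j+1})\,\nabla\chi(x_j/w_j-u_j).
\]
For $j\le k$ we have $g_{j-1}=1$. Taking the inner product with $x_j-x_j^*$, as
in~\eqref{eq:pull}, gives $\|x_j-x_j^*\|\le2\|\nabla_jF\|$. For $j>k$, the last
two terms have norms at most $\frac32Kw_j$ and $\frac32RKw_j$, and
$\|x_j^*\|\le w_j$. Hence $\|x_j-x_j^*\|\le\|\nabla_jF\|+Hw_j$. If $k<T$, then
also $w_k<4\|x_k-x_k^*\|\le8\|\nabla F\|$. In all cases,
\[
 \|x-x^*\|^2\le4\|\nabla F\|^2+2H^2\sum_{j>k}w_j^2
 \le\Bigl(4+\frac{128H^2}{1-\omega}\Bigr)\|\nabla F\|^2
 \le\frac{129H^2}{1-\omega}\|\nabla F\|^2.
\]
Together with the upper bound in~(ii), this proves~(iii).
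\end{proof}

\subsection{Lower bound in Theorem~\ref{thm:pl}}

Put $s=\sqrt n/(\kappa-1)$, $\Lambda=\log(\Delta/\varepsilon)$,
$\Gamma=516H^4$, and $c_\varepsilon=(32H)^{-2}$. It suffices to treat
$\mathsf s=\mathrm{ind}$.

\emph{Choice of the ratio.}
We choose $\omega$ so that the components are $\ell$-smooth, the average is
$\mu_0$-PL, and
\begin{equation}
 \ell/\mu_0\le\kappa,\qquad\log(1/\omega)=O(\log(1+s)).
 \label{eq:omega}
\end{equation}
If $\kappa\ge2\Gamma\sqrt n$, take $\omega=1-\Gamma\sqrt n/\kappa\ge1/2$ and
$\ell=2H\sqrt n$, with $\mu_0$ from Proposition~\ref{prop:weighted}(iii). Then
$\ell/\mu_0=\kappa$. Since $s\le1$, we have
$\log(1/\omega)\le2\Gamma s\le4\Gamma\log(1+s)$.

If $\kappa<2\Gamma\sqrt n$, take $\omega=1/(3H(1+s))$ and
$\ell=1+H\omega\sqrt n$. By Proposition~\ref{prop:weighted}(i), the average is
strongly convex, and hence PL, with $\mu_0=1-H\omega\ge2/3$. Thus
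\[
 \frac\ell{\mu_0}=1+\frac{H\omega(\sqrt n+1)}{1-H\omega}
 \le1+3H\omega\sqrt n\le1+\frac{\sqrt n}s=\kappa.
\]
Here $s>1/(2\Gamma)$, so $\log(1/\omega)=\log(3H)+\log(1+s)$
satisfies~\eqref{eq:omega}.

\emph{Scaling and query cost.}
Let $J=\lceil\Lambda/(4\log(1/\omega))\rceil$, $T=2J$, and
$W=\sum_{k=1}^Tw_k^2$. Use the components $\alpha f_i^\omega(\beta y)$ with
$\alpha=\Delta/(HW)$ and $\alpha\beta^2=L/\ell$. They are $L$-smooth, and their
average is PL with constant $L\mu_0/\ell\ge\mu$. By
Proposition~\ref{prop:weighted}(ii), the initial gap is at most
$\alpha HW=\Delta$.

Suppose an algorithm makes fewer than $rJ$ calls. By Theorem~\ref{thm:rounds},
on some instance and with probability above $\delta$, its output satisfies
$\|\beta\widehat X_k-x_k^*\|\ge w_k/2$ for all $k\ge J$. By
Proposition~\ref{prop:weighted}(ii), its gap is then at least
\[
 \frac\alpha{16}\sum_{k=J}^{2J}w_k^2
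 \ge\frac\alpha{16}\,\omega^{2(J-1)}\,\frac W2
 >\frac{\Delta}{32H}\,e^{-\Lambda/2}
 =\frac{\sqrt{\varepsilon\Delta}}{32H}\ge\varepsilon.
\]
Hence $\Comp_{\varepsilon,\delta}\ge rJ\ge\frac n8\bigl(1+\Lambda/(4\log(1/\omega))\bigr)$,
and~\eqref{eq:omega} gives the claimed rate.\qed

\subsection{Upper bound in Theorem~\ref{thm:pl}}

It suffices to treat $\mathsf s=\mathrm{ms}$. We use the following guarantee
\citep[proof of Theorem~1]{li2021}. Started at $x$ with batch sizes $n$ and $1$,
refresh probability $1/(n+1)$, and step size $1/(L(1+\sqrt n))$, $M$ steps of
PAGE cost at most $n+3M$ calls in expectation and return $\widehat x$ with
\[
 \E\|\nabla F(\widehat x)\|^2\le2L(1+\sqrt n)\,(F(x)-F^*)/M.
\]
Following \citet{peng2026}, restart PAGE every
$M=\lceil4(n+\kappa\sqrt n)\rceil$ steps, and put $t=\sqrt n/\kappa$. Each epoch
costs $O(n+n/t)$ calls in expectation. By the PL inequality, it divides the
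expected gap by at least $2(1+t)$. Considering $t\ge1$ and $t<1$ separately, the
expected gap reaches $\delta\varepsilon/2$ at expected cost
$O_\delta(n+n\Lambda/\log(1+t))$. Cap the number of calls at $2/\delta$ times
this bound. By Markov's inequality, the failure probability is at most $\delta$.

Alternatively, a full gradient step of size $1/L$ costs $n$ calls and multiplies
the gap by at most $1-1/\kappa$. Gradient descent therefore needs at most
$n+n\Lambda/\log\frac\kappa{\kappa-1}$ calls. Since
$1+s\le(1+t)\frac\kappa{\kappa-1}$, one of the two denominators is at least
$\frac12\log(1+s)$. The better method attains the stated rate.\qed

\section{Logarithmic Block Dimension}
\label{app:dimension}

This appendix is not needed for the theorems. It shows that both lower bounds
hold with any $D\ge28\log(3nT^2/\eta)$.

Draw the $a_{ij}$ independently from $\mathcal N(0,\frac n{2D}I)$, and define
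$u_j=n^{-1}\sum_ia_{ij}\sim\mathcal N(0,\frac1{2D}I)$. By the Chernoff bound for
a chi-squared variable, each of the $(n+1)T$ norm bounds in~\eqref{eq:slices}
fails with probability at most $(2/e)^{D/2}\le e^{-D/28}$.
Propositions~\ref{prop:chain} and~\ref{prop:weighted} use
only~\eqref{eq:slices}.

It remains to replace Lemma~\ref{lem:one}. Suppose $z$ is computed from at most
$n/4$ adaptively chosen vectors $a_{ij}$ of stage $j$. Given these, $u_j-z$ is
Gaussian with some mean and covariance $\sigma^2I$, where
$\sigma^2\ge3/(8D)$. Whatever the mean,
$\E e^{-\lambda\|u_j-z\|^2}\le(1+2\lambda\sigma^2)^{-D/2}$ for $\lambda>0$.
Taking $\lambda=2D/3$ gives
\[
 \Prob(\|u_j-z\|<1/2)\le e^{D/6}(3/2)^{-D/2}\le e^{-D/28}.
\]
The proof of Theorem~\ref{thm:rounds} now shows that~\eqref{eq:slices}
and~\eqref{eq:good} hold together with probability at least
$1-3nT^2e^{-D/28}\ge1-\eta$. Averaging over the seed yields a fixed instance that
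satisfies~\eqref{eq:slices} and the conclusion of that theorem.

\end{document}
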